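\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{The global inverse problem of the mixed Li\'enard type equation with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine when the mixed Li\'enard type equation $\ddot x+f(x)\dot x^2+g(x)\dot x+h(x)=0$ has a time independent Lagrangian that is regular on the whole phase plane. The criterion is necessary and sufficient for arbitrary smooth or real analytic coefficients. It involves no assumption on the symmetries, the equilibria or the form of the Lagrangian. We derive it from an interconnection between the equation of motion, the Loewner equation and conformal welding. We also characterize the equations having a Hamiltonian defined for all momenta, and we list the polynomial equations that admit a regular Lagrangian. For the eight-symmetry family of Tiwari et al., a regular Lagrangian exists exactly in the isochronous case, and its momentum always has a restricted range.
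\end{abstract}

\section{Introduction}
The Lagrangian of a system with one degree of freedom need not split into kinetic and potential parts. Such non-standard Lagrangians allow one to give a conservative description of equations containing a damping term. Locally every second order equation has a Lagrangian, as was known to Darboux \cite{dar}, and away from equilibria it can be chosen independent of time. The difficult question is whether a single time independent Lagrangian describes all the motions.

This inverse problem has been studied extensively for the mixed Li\'enard type equation
\begin{equation}
\ddot x+f(x)\dot x^2+g(x)\dot x+h(x)=0.\label{eq}
\end{equation}
Lagrangians for particular families have been found by prescribing their form \cite{mus,cie}, from the Jacobi last multiplier \cite{nuc}, by nonlocal transformations \cite{kud} and, recently, from metrisability \cite{gs,dn}. Tiwari, Pandey, Chandrasekar, Senthilvelan and Lakshmanan \cite{tiw} treated a family with eight Lie point symmetries. In the variable $u=k_2/k_1+\int e^{\int f dx}dx$, their equation and, up to a total derivative, their Lagrangian are
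\begin{equation}
\ddot u+k_1u\dot u+\frac{k_1^2}{9}u^3+\lambda u=0,\qquad
L=\frac{27\lambda^3}{2k_1^2\left(k_1\dot u+\frac{k_1^2}{3}u^2+3\lambda\right)}.\label{mee}
\end{equation}
This Lagrangian is singular on a curve of the phase plane, and its Hamiltonian is real only on a half-line of momenta. The methods just mentioned do not tell us whether such defects are avoidable. Nor do they exclude a Lagrangian when the chosen ansatz fails.

Here we settle both questions for the whole class (\ref{eq}). We show that a regular Lagrangian exists exactly when the integrated damping $\int g\,e^{\int f dx}dx$ is the value at rest of a first integral of the undamped equation, subject to one condition at high energy. For analytic coefficients the local part of this criterion is the condition known from the theory of centres and weak saddles \cite{che,chr,gg}. The condition at high energy is global and can fail even when there is no equilibrium.

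The paper is arranged in the following way. Sec.~2 formulates the criterion and Sec.~3 proves it. Hamiltonians defined for all momenta are treated in Sec.~4. In Sec.~5 we make the conditions explicit for analytic and for polynomial coefficients. Examples, a comparison with earlier work and our conclusions occupy Secs.~6--8.

\section{Methodology for deciding the existence of a Lagrangian}
Let $f,g,h$ be of class $C^r$ on an open interval $J$, where $r=\infty$ (smooth) or $r=\omega$ (real analytic). A \emph{regular Lagrangian} is a $C^r$ function $L(x,\dot x)$ on $J\times\R$, with $L_{\dot x\dot x}$ nowhere zero, whose Euler--Lagrange equation is equivalent to (\ref{eq}). We normalize its sign by $L_{\dot x\dot x}>0$.

\subsection{First integral and regular Lagrangian}
We introduce
\begin{equation}
F=e^{\int f dx},\qquad A=\int gF\,dx,\qquad V=\int hF^2dx,\qquad y=F\dot x+A,
\end{equation}
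in terms of which Eq. (\ref{eq}) becomes
\begin{equation}
F\dot x=y-A(x),\qquad F\dot y=-V'(x).\label{sys}
\end{equation}
A $C^r$ function $I(x,y)$ is called an \emph{admissible integral} if
\begin{equation}
I_y=(y-A)\,m,\qquad I_x=V'm\label{adm}
\end{equation}
for some positive $C^r$ function $m$.

A regular Lagrangian exists if and only if there is an admissible integral on $J\times\R$. Indeed, the energy $I=\dot xL_{\dot x}-L$ satisfies the first relation in (\ref{adm}) with $m=L_{\dot x\dot x}/F^2$. Its conservation, $(y-A)I_x=V'I_y$, gives the second. Conversely, the usual passage from an integral to a Lagrangian (see \cite{tiw}) gives
\begin{equation}
L=-I(x,A(x))+\int_{A(x)}^{y}(y-\eta)\,m(x,\eta)\,d\eta .\label{lag}
\end{equation}
This function has energy $I$, and $L_{\dot x\dot x}=F^2m>0$. Since $\dot I=\dot x\,(\frac{d}{dt}L_{\dot x}-L_x)$, its Euler--Lagrange equation is (\ref{eq}) for $\dot x\ne0$, and hence everywhere.

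Two elementary facts will be used repeatedly. First, for an admissible integral we can write
\begin{equation}
I=c_0(x)+\xi^2,\quad c_0=I(x,A),\quad
\xi=(y-A)\Bigl(\int_0^1\theta\, m\bigl(x,A+\theta(y-A)\bigr)d\theta\Bigr)^{1/2}.\label{morse}
\end{equation}
By (\ref{adm}) we have $\xi_y>0$, so there is a $C^r$ inverse $y=\chi(x,\xi)$.

Second, the orbits obey $dy/dx=-V'/(y-A)$. An orbit with $|y|$ large therefore crosses any given compact subinterval of $J$, and $y$ changes only by $O(1/|y|)$ on the way. We call this the \emph{transit property}. It implies that the limits $c_\pm=\lim_{y\to\pm\infty}I(x,y)\le\infty$ do not depend on $x$.

\subsection{The criterion}
Let $\beta\le\infty$ satisfy $V(x)<\beta$ for all $x$, and put
\[
\Omega=\{(x,z):\ x\in J,\ V(x)\le z<\beta\}.
\]
A \emph{profile} of Eq. (\ref{eq}) is a function $\Phi$ on such a region, of class $C^r$ up to the boundary $z=V(x)$, with
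\begin{equation}
\Phi_x=0,\qquad \Phi(x,V(x))=A(x).\label{prof}
\end{equation}
It follows that
\begin{equation}
\Phi(x_1,z)=\Phi(x_2,z)\quad\text{whenever}\quad z\ge\max_{[x_1,x_2]}V.\label{same}
\end{equation}
The profile is \emph{complete} if $\beta=\infty$ or if $\Phi(x,z)$ is unbounded as $z\to\beta$. By (\ref{same}) this property does not depend on $x$.

\begin{theorem}\label{t1}
Let $f,g,h\in C^r(J)$ with $r=\infty$ or $r=\omega$. Eq. (\ref{eq}) has a regular $C^r$ Lagrangian if and only if it has a complete $C^r$ profile.
\end{theorem}

The energy of the undamped equation ($g=0$) is $V+\frac12F^2\dot x^2$. So $\Phi(x,V+\frac12F^2\dot x^2)$ is a first integral of that equation which equals $A(x)$ at $\dot x=0$.

A smooth profile need not be a function of $z$ alone. For $V=(x^2-1)^2$ one may take $\Phi=\operatorname{sgn}(x)\phi(z)$, where $\phi$ is any smooth function vanishing for $z\ge1$, and define $A$ by (\ref{prof}).

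\subsection{Interconnection with the Loewner equation}
For each fixed $x$ we attach to a profile the auxiliary equation
\begin{equation}
\frac{dz}{d\eta}=\Phi(x,z)-\eta,\qquad V(x)\le z<\beta.\label{aux}
\end{equation}
This is Filippov's form of the Li\'enard equation \cite{fil}. With $z=V(x)+2\tau$ it reads $d\eta/d\tau=-2/(\eta-\Phi)$, which is the reverse chordal Loewner equation with driving function $\Phi$. The pairing of real points that hit the driving function at the same time is called the conformal welding \cite{lin,mm}.

Our method is to identify this pairing with the pairing of velocities of equal energy. A profile then gives an energy, namely the hitting time. In the other direction, an energy gives a welding, from which we recover a profile by solving a linear boundary value problem. No theorem of Loewner theory is needed in the proofs.

\section{Lagrangian description of Eq. (\ref{eq})}
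This section proves Theorem \ref{t1}. Secs.~3.1 and 3.2 give sufficiency and Sec.~3.3 gives necessity.

\subsection{Time independent integral}
Let $\Phi$ be a profile. Wherever a solution of (\ref{aux}) has $z'=0$, it has $z''=-1$. Hence it has at most one critical point, a maximum, which we call its \emph{apex}.

For $V(x)\le e<\beta$ consider the solution with apex $(\eta,z)=(\Phi(x,e),e)$. Since $\Phi$ is bounded for $V(x)\le z\le e$, it descends to $z=V(x)$ at two finite points $y_-(x,e)\le\Phi(x,e)\le y_+(x,e)$. A solution starting between these points is trapped under the arc and also has an apex. So the points $(x,y)$ for which the solution with $z(y)=V(x)$ has an apex form a set
\[
\mathcal O=\{Y_-(x)<y<Y_+(x)\},\qquad Y_\pm(x)=\lim_{e\to\beta}y_\pm(x,e).
\]
Let $(\eta_*(x,y),E(x,y))$ be this apex. By the implicit function theorem, $\mathcal O$ is open and $\eta_*$, $E$ are of class $C^r$. Because $\Phi_x=0$, and $z'=0$ at the apex, the variational equation of (\ref{aux}) gives
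\begin{equation}
E_y=(y-A)m,\qquad E_x=V'm,\qquad m=\exp\int_y^{\eta_*}\Phi_z(x,z(\eta))\,d\eta .\label{E}
\end{equation}
Thus $E$ is an admissible integral on $\mathcal O$, with $E(x,A)=V$.

By (\ref{morse}), $(x,y)\mapsto(x,\xi)$ is a diffeomorphism of $\mathcal O$ onto $\{V+\xi^2<\beta\}$ which turns $E$ into $V+\xi^2$. The level sets of $E$ are therefore closed in $J\times\R$, and so $\mathcal O$ is invariant under (\ref{sys}). By the transit property, the finiteness of $Y_+(x)$ or of $Y_-(x)$ does not depend on $x$.

We claim that \emph{a profile is complete if and only if at least one of $Y_\pm$ is infinite}. Let $\eta_\pm(z)$ be the two branches of the arc with apex height $e$. Then
\[
\frac{d}{dz}(\eta_+-\eta_-)=-\frac1{\eta_+-\Phi}-\frac1{\Phi-\eta_-}\le-\frac4{\eta_+-\eta_-},
\]
so that $(y_+-y_-)^2\ge8(e-V)$. This proves the claim for $\beta=\infty$.

Now let $\beta<\infty$. If $\Phi(x,\cdot)$ is unbounded above, then $Y_+=\infty$ because $y_+\ge\Phi(x,e)$. If $\Phi(x,\cdot)\le B$, then $z'\le-1$ for $\eta\ge B+1$, whence $y_+\le B+1+\beta-V$. The other side is similar. Hence
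\begin{equation}
Y_+=\infty\iff\sup_z\Phi=\infty,\qquad Y_-=-\infty\iff\inf_z\Phi=-\infty\qquad(\beta<\infty),\label{fin}
\end{equation}
and the claim follows.

\subsection{Lagrangian on the whole phase plane}
Let $\Phi$ be complete. If both $Y_\pm$ are infinite, we call the profile \emph{two-sided}. In that case $\mathcal O=J\times\R$, and (\ref{lag}) with $I=E$ is the required Lagrangian.

Otherwise, reversing time if necessary, we may assume that $Y_+=\infty$ and $Y_-$ is finite. Fix $x_0\in J$. Let $\mathcal G$ be the open set of points with $y<A(x)$ for which the solution of $dy/dx=-V'/(y-A)$ continues to $x_0$, and let $\sigma(x,y)<A(x_0)$ be its value there. Then $\sigma$ is a $C^r$ first integral with $\sigma_y>0$, and $E=E(x_0,\sigma)$ on $\mathcal G\cap\mathcal O$.

Over a compact subinterval of $J$, the complement of $\mathcal O$ lies at a positive distance below the curve $y=A$. Orbits in this invariant set therefore extend over all of $J$. Hence $\mathcal O\cup\mathcal G=J\times\R$.

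We now glue the intervals $(-\infty,A(x_0))$ and $(-\infty,\beta)$ by the decreasing $C^r$ diffeomorphism
\[
E(x_0,\cdot):(Y_-(x_0),A(x_0))\to(V(x_0),\beta).
\]
The intervals are joined end to end, so the result is a $C^r$ manifold homeomorphic to a line. The arc length of a $C^r$ Riemannian metric maps it diffeomorphically onto a real interval. For $r=\omega$ such a metric exists because a real analytic manifold embeds analytically in a Euclidean space \cite{gra}.

We thus obtain $C^r$ functions $\psi_1$ and $\psi_2$ with $\psi_1'>0$, $\psi_2'<0$ and $\psi_1(E(x_0,\sigma))=\psi_2(\sigma)$ on the overlap. Put $I=\psi_1(E)$ on $\mathcal O$ and $I=\psi_2(\sigma)$ on $\mathcal G$. This is an admissible integral on $J\times\R$, and sufficiency is proved.

\subsection{Recovering the profile from a Lagrangian}
Let $I$ be an admissible integral on $J\times\R$, and put $c_*=\min(c_+,c_-)$. For $c_0(x)<c<c_*$ let $\varepsilon=\sqrt{c-c_0(x)}$. The set $\{y:I(x,y)\le c\}$ is a segment $\Sigma=[y_1,y_2]$, parametrized by $y=\chi(\varepsilon s)$ with $-1\le s\le1$. Here the argument $x$ is suppressed, and $\chi'$ will denote $\chi_\xi$.

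We regard $y$ as a complex variable and uniformize the complement of $\Sigma$ by
\begin{equation}
y=\frac{y_1+y_2}2+\frac{y_2-y_1}4\Bigl(\zeta+\frac1\zeta\Bigr),\qquad|\zeta|>1.\label{jou}
\end{equation}
A function $X$, holomorphic off $\Sigma$ and satisfying $X(\bar y)=\overline{X(y)}$, will be called \emph{welded} if it is smooth in $\zeta$ up to $|\zeta|=1$ and its values on the upper side of $\Sigma$ are even in $s$. This is a boundary problem with a Carleman shift, and we follow the classical practice of reducing it to a Fredholm equation \cite{lit}.

\subsection*{(i) A maximum principle}
\emph{A bounded welded function is constant. If a welded function has the form $X=y+O(1)$ at infinity, then $X_\zeta$ does not vanish at both of the points $\zeta=\pm1$.}

To prove this, let $X$ be a nonconstant function of either kind. On the closed upper half-plane, $\im X$ has nonnegative lower limit at infinity. It vanishes at the real points outside the interior of $\Sigma$. So it attains its minimum on $\Sigma$, at a pair of points $s=\pm s_0$.

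Suppose that $X_y$ is continuous up to both points. Hopf's boundary point lemma gives $\re X_y=\partial(\im X)/\partial(\im y)>0$ at both. The even function $\re X(\chi(\varepsilon s))$ then has a positive derivative at $s_0$ and at $-s_0$, which is impossible.

Since $X_y$ is continuous at interior points of $\Sigma$, the minimum over $\Sigma$ is attained only at the ends, and $\im X>0$ in the interior. If $X$ is bounded, the same conclusion holds for $-X$, a contradiction. If $X_\zeta(\pm1)=0$, then $X_y=X_\zeta/y_\zeta$ is continuous at the ends as well, and we reach the contradiction with $s_0=1$.

\subsection*{(ii) Solution of the boundary problem}
We seek a welded function of the form
\begin{equation}
W(y)=y+\frac{\varepsilon^2}\pi\int_{-1}^1\frac{\sqrt{1-\nu^2}\,\rho(\nu)\,\chi'(\varepsilon\nu)}{\chi(\varepsilon\nu)-y}\,d\nu,\label{W}
\end{equation}
with $\rho$ real, smooth and even. By the Plemelj formula its values on the upper side of $\Sigma$ are
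\begin{equation}
W=P(s)+i\varepsilon\sqrt{1-s^2}\,\rho(s),\qquad P=\chi(\varepsilon s)-\varepsilon\mathcal T\rho+\varepsilon\mathcal K\rho,\label{bv}
\end{equation}
where
\begin{align*}
\mathcal T\rho(s)&=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{\sqrt{1-\nu^2}\,\rho(\nu)}{s-\nu}\,d\nu
=s\rho(s)-\frac1\pi\int_{-1}^1\sqrt{1-\nu^2}\,\frac{\rho(\nu)-\rho(s)}{\nu-s}\,d\nu,\\
\mathcal K\rho(s)&=\frac1\pi\int_{-1}^1\sqrt{1-\nu^2}\,\rho(\nu)\,\partial_\nu\ln D\;d\nu,\qquad
D=\int_0^1\chi'\bigl(\varepsilon s+\theta\varepsilon(\nu-s)\bigr)d\theta .
\end{align*}
The operator $\mathcal T$ maps smooth even functions bijectively onto smooth odd functions, with
\[
\mathcal T^{-1}q(s)=\frac1\pi\int_{-1}^1\frac{q(\nu)-q(s)}{\nu-s}\frac{d\nu}{\sqrt{1-\nu^2}} .
\]
For polynomials this is the classical correspondence $U_{n-1}\leftrightarrow T_n$ between Chebyshev polynomials. The general case follows by approximation in the $C^k$ norms. Consequently $P$ is even if and only if
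\begin{equation}
\rho-\mathcal T^{-1}\bigl[(\mathcal K\rho)_{\rm odd}\bigr]=\mathcal T^{-1}\Bigl[\frac{\chi(\varepsilon s)-\chi(-\varepsilon s)}{2\varepsilon}\Bigr].\label{fred}
\end{equation}

Smoothness in $\zeta$ is automatic. On $\zeta=e^{i\theta}$, the variable $s$ is related to $\cos\theta$ by a smooth diffeomorphism of $[-1,1]$. The factor $\pm\sqrt{1-s^2}$ on the two sides of $\Sigma$ is then $\sin\theta$ times a positive smooth function. Thus $W$ has smooth boundary values on the circle, and by the Poisson formula it is smooth up to the circle. The same holds jointly with any parameters on which the data depend smoothly. We also see that $W_\zeta(\pm1)=0$ if $\rho(1)=0$.

Eq. (\ref{fred}) is a Fredholm equation of the second kind on the even continuous functions. Apart from the weight $\sqrt{1-\nu^2}$, its kernel and its right side are $C^r$ in $(x,\varepsilon,s,\nu)$ for $\varepsilon^2<c_*-c_0(x)$, including zero and negative $\varepsilon$. In particular, continuous solutions are smooth.

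For $\varepsilon>0$, a solution of the homogeneous equation makes the integral term in (\ref{W}) a bounded welded function. By (i) this function is constant, so $\rho=0$. For $\varepsilon=0$ we have $\mathcal K=0$, and (\ref{fred}) gives $\rho=\chi'(0)$. The change $\varepsilon\to-\varepsilon$ replaces $\mathcal K\rho(s)$ by $-\mathcal K\rho(-s)$ and leaves (\ref{fred}) unaltered.

The Fredholm alternative therefore gives a unique solution for all $(x,\varepsilon)$. The inverse operator depends on these parameters in a $C^r$ way, and the equation itself then shows that $\rho$ is $C^r$ in $(x,\varepsilon,s)$. Both $\rho$ and
\[
P=\tfrac12\bigl(\chi(\varepsilon s)+\chi(-\varepsilon s)\bigr)+\varepsilon(\mathcal K\rho)_{\rm even}
\]
are even in $\varepsilon$. By (i), and by $\chi'(0)>0$ when $\varepsilon=0$, we always have $\rho(1)\neq0$.

Now define
\begin{equation}
\Lambda=P(1),\qquad Z=\frac{\varepsilon^2}\pi\int_{-1}^1\sqrt{1-\nu^2}\,\rho(\nu)\chi'(\varepsilon\nu)\,d\nu .
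\end{equation}
Then $W(y_1)=W(y_2)=\Lambda$, and $W=y-Z/y+O(y^{-2})$ at infinity. A $C^r$ function of $(x,\varepsilon)$ that is even in $\varepsilon$ is a $C^r$ function of $(x,\varepsilon^2)$ \cite{whi}. Hence $\Lambda$ and $Z$ are $C^r$ functions of $(x,c)$ for $c_0(x)\le c<c_*$. At $c=c_0$ they take the values $\Lambda=A$ and $Z=0$.

\subsection*{(iii) Dependence on $x$ and $c$}
Regard $W$ as a function of $(x,c,y)$, and for $c>c_0$ put
\[
X_1=(W-\Lambda)W_c,\qquad X_2=W_x-\frac{V'}{y-A}W_y .
\]
We show that both are welded. Let $\hat W(x,c,\zeta)$ denote $W$ in the variable $\zeta$. Then
\[
X_1=(\hat W-\Lambda)\Bigl(\hat W_c-\frac{y_c}{y_\zeta}\hat W_\zeta\Bigr),\qquad
X_2=\hat W_x-\frac{\hat W_\zeta}{y_\zeta}\Bigl(y_x+\frac{V'}{y-A}\Bigr),
\]
where $y_x,y_c,y_\zeta$ are the derivatives of (\ref{jou}). The denominators have only simple zeros in $\zeta$, and each is cancelled. At $\zeta=\pm1$ the factor $\hat W-\Lambda$ vanishes. So does $y_x+V'/(y-A)$, by (\ref{adm}), since the ends of $\Sigma$ satisfy $I=c$. At the two points where $y=A$, that is $s=0$, evenness gives $\hat W_\zeta=0$. A holomorphic function on a disc which is smooth up to the boundary remains so when a boundary zero is divided out, by Taylor's formula. Hence $X_1$ and $X_2$ are smooth up to the circle.

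By (\ref{bv}), the upper boundary values of $W$ are $w(x,c,I(x,y))$, where
\[
w(x,c,\gamma)=P(s)+i\sqrt{c-\gamma}\,\rho(s),\qquad s^2=\frac{\gamma-c_0}{c-c_0}.
\]
Using (\ref{adm}), we find for $0<|s|<1$
\begin{equation}
X_1=(w-\Lambda)w_c,\qquad X_2=w_x.\label{X}
\end{equation}
These values depend on $y$ only through $\gamma=I$, so they are even in $s$. Thus $X_1$ and $X_2$ are welded.

At infinity $X_1\to-Z_c$, and $X_2=-(Z_x+V')/y+O(y^{-2})$. By (i),
\begin{equation}
(W-\Lambda)W_c=-Z_c,\qquad X_2=0,\qquad Z_x+V'=0.\label{loe}
\end{equation}
As $\gamma\uparrow c$ we have $w-\Lambda\sim i\rho(1)\sqrt{c-\gamma}$, $w_c\sim i\rho(1)/(2\sqrt{c-\gamma})$ and $\re w_x\to\Lambda_x$. Therefore (\ref{X}) and (\ref{loe}) yield
\begin{equation}
Z_c=\tfrac12\rho(1)^2>0,\qquad\Lambda_x=0.\label{pos}
\end{equation}
By continuity these identities hold at $c=c_0$ as well.

\subsection*{(iv) The profile}
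Put $z(x,c)=V(x)+Z(x,c)$. We have shown that $z_x=0$, $z_c>0$ and $z(x,c_0)=V$. In particular $z(x_1,c)=z(x_2,c)$ once $c\ge\max_{[x_1,x_2]}c_0$. So $\beta=\lim_{c\to c_*}z(x,c)$ is independent of $x$ and exceeds every $V(x)$. The formula
\[
\Phi(x,z(x,c))=\Lambda(x,c)
\]
now defines a $C^r$ function on $\Omega$ satisfying (\ref{prof}), that is, a profile.

It remains to prove completeness. Fix a real $y$ with $c_0<I(x,y)<c_*$, and let $\eta(c)=W(x,c,y)$ for $c_0<c<I(x,y)$. This function is real, and by (\ref{loe}) the curve $(\eta(c),z(x,c))$ solves (\ref{aux}). As $c\downarrow c_0$ the curve tends to $(y,V(x))$. As $c\uparrow I(x,y)$ an end of $\Sigma$ tends to $y$, so $\eta-\Lambda\to0$ and the curve reaches an apex. Hence
\begin{equation}
\{I<c_*\}\subset\mathcal O,\qquad E=z(x,I)\ \text{ on }\{I<c_*\}.\label{incl}
\end{equation}
The set $\{y:I(x,y)<c_*\}$ contains a half-line, so one of $Y_\pm$ is infinite. By the claim in Sec.~3.1 the profile is complete. This finishes the proof of Theorem \ref{t1}.

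\section{Hamiltonian description of Eq. (\ref{eq})}
A regular Lagrangian gives a single valued Hamiltonian $H(x,p)=I$ on the range of $p=L_{\dot x}$. The Lagrangian is \emph{hyperregular} if $p$ takes all real values for every $x$, so that $H$ is defined on all of $J\times\R$.

\begin{theorem}\label{t2}
Eq. (\ref{eq}) has a hyperregular $C^r$ Lagrangian if and only if it has a two-sided $C^r$ profile.
\end{theorem}

We have $p_y=Fm$ and $I_y=(y-A)m$. If $c_+$ or $c_-$ is finite, then $p$ is bounded on that side. So a hyperregular Lagrangian has $c_*=\infty$, and (\ref{incl}) shows that its profile is two-sided.

Conversely, let the profile be two-sided. Choose an analytic $\psi$ on $(-\infty,\beta)$, with $\psi'>0$, growing so fast that $\psi(e)\ge y_\pm(x_0,e)^2$ for $e$ near $\beta$. The integral $I=\psi(E)$ is admissible. By the transit property, $I/|y|\to\infty$ as $|y|\to\infty$ for every $x$. Since
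\[
|p(x,y)-p(x,A)|=F\Bigl|\int_A^ym\,d\eta\Bigr|\ge F\,\frac{I-c_0}{|y-A|},
\]
the momentum is unbounded in both directions. This proves Theorem \ref{t2}.

We next decide two-sidedness in three cases.

\subsection{Case (i) $\beta<\infty$}
By (\ref{fin}), the profile is two-sided exactly when $\Phi(x,\cdot)$ is unbounded both above and below.

\subsection{Case (ii) weak damping}
Let $\beta=\infty$ and $|\Phi|\le a\sqrt z$ for large $z$, with $0<a<\sqrt8$. Then the profile is two-sided.

Indeed, a rising solution of (\ref{aux}) with no apex would satisfy $\eta<\Phi$ for all large $z$. The quantity $v=\eta/\sqrt z<a$ would then obey
\[
z\frac{dv}{dz}\ge\frac1{a-v}+\frac{a-v}2-\frac a2\ge\sqrt2-\frac a2>0 .
\]
This forces $v\to\infty$, a contradiction. The branches with $\eta>\Phi$ are treated symmetrically.

\subsection{Case (iii) strong damping}
Let $\beta=\infty$ and $|\Phi|\ge\sqrt{8z}\,(1-Cz^{-\delta})$ for large $z$, with $C,\delta>0$. Then the profile is not two-sided.

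We may suppose $\Phi>0$ for large $z$. The function $\vartheta(z)=\sqrt{2z}\,(1-1/\ln z)$ satisfies
\[
\vartheta'\,(\Phi-\vartheta)\ge1+(\ln z)^{-2}-O(z^{-\delta})>1
\]
for large $z$. A solution of $d\eta/dz=1/(\Phi-\eta)$ which lies below $\vartheta$ at one such $z$ stays below it and has no apex. Continued downwards, it meets $z=V(x)$ at a point outside $\mathcal O$. So $Y_-$ is finite.

The constant $\sqrt8$ is the one that occurs in Filippov's work \cite{fil}. It corresponds to the constant $4$ in \cite{lin}.

\section{Explicit form of the conditions}
If $g\equiv0$, the standard Lagrangian $\frac12F^2\dot x^2-V$ applies. If $h\equiv0$, then (\ref{prof}) forces $g\equiv0$. In this section we assume that neither $g$ nor $h$ vanishes identically, and we put $z_*=\sup_JV$.

\subsection{Analytic coefficients}
\begin{theorem}\label{t3}
Let $f,g,h$ be analytic. A smooth regular Lagrangian can exist only if
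\begin{equation}
A=\varphi(V)\quad\text{with $\varphi$ analytic on a neighbourhood of }V(J).\label{comp}
\end{equation}
Assume (\ref{comp}), and let $b\ge z_*$ be the right end of the largest real interval to which $\varphi$ continues analytically.
\begin{itemize}
\item[(a)] An analytic regular Lagrangian exists if and only if $b=\infty$ or $\varphi$ is unbounded near $b$.
\item[(b)] A smooth regular Lagrangian exists if and only if either the condition in (a) holds, or $z_*<\infty$ and $\varphi|_{V(J)}$ extends smoothly past $z_*$. In the latter case it can be chosen hyperregular.
\end{itemize}
\end{theorem}

Let $\Phi$ be a smooth profile and $x_0\in J$. All derivatives of $\Phi$ involving $x$ vanish. So the Taylor series of $A=\Phi(x,V)$ at $x_0$ is a power series in $V-V(x_0)$. Choose a local analytic coordinate $u$ with $V-V(x_0)=\pm u^n$. The convergent series of $A$ then contains only powers of $u^n$. Hence $A=\varphi_{x_0}(V)$ near $x_0$, for a unique analytic germ $\varphi_{x_0}$, which has the same Taylor series as $\Phi(x_0,\cdot)$.

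These germs continue one another along the real path $V(x)$. Continuation within the real axis is single valued, so (\ref{comp}) follows.

An analytic profile must therefore be $\Phi=\varphi(z)$ with $\beta\le b$. Theorem \ref{t1} now gives (a).

For a smooth profile and $V(x_0)\le z<z_*$, choose $x_1$ with $V(x_1)=z$ and $V\le z$ between $x_0$ and $x_1$. By (\ref{same}),
\begin{equation}
\Phi(x_0,z)=A(x_1)=\varphi(z).\label{forced}
\end{equation}
A complete profile with $\beta=z_*$ thus yields the condition in (a), and one with $\beta>z_*$ yields a smooth extension of $\varphi$. Conversely, a smooth extension can be chosen to vanish for large $z$, and it is then two-sided by Sec.~4.2. This proves (b).

\subsection{Polynomial coefficients}
\begin{theorem}\label{t4}
Let $f,g,h$ be real polynomials and $J=\R$. Eq. (\ref{eq}) has a smooth regular Lagrangian if and only if $V$ is unbounded above or attains its supremum, and in addition one of the following holds.
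\begin{itemize}
\item[(I)] $f=\hat f(N)N'$, $g=\hat g(N)N'$ and $h=\hat h(N)N'$ for real polynomials $N,\hat f,\hat g,\hat h$, where $\hat h(N(x))$ has no real zero.
\item[(II)] $h=qg$ and $q'+fq=\kappa g$, where $q$ is a polynomial with no real zero and $\kappa\ne0$ is a constant.
\end{itemize}
\end{theorem}

We first show that (\ref{comp}) is equivalent to the alternative (I) or (II), adapting the algebraic argument used for centres \cite{che,chr,cs}.

In case (I), $A$ and $V$ are entire functions of $N$, and $dV/dN=\hat h(N)F^2\ne0$ on $N(\R)$. In case (II), $dV/dA=qF=\kappa A+\mathrm{const}$ does not vanish on $A(\R)$. In either case (\ref{comp}) follows by inversion.

Conversely, assume (\ref{comp}), and define the rational functions $q=h/g$ and $\kappa=(q'+fq)/g$. Then
\[
qF=\frac{dV}{dA}=\frac1{\varphi'(V)},\qquad\kappa=\frac{d^2V}{dA^2},
\]
so $q$ has no real zero. If $\kappa$ is constant, then $qF=\kappa A+\mathrm{const}$ is entire and $q$ is a polynomial. For $\kappa\neq0$ this is (II). For $\kappa=0$ we get $f=0$ and $q$ constant, which is (I) with $N=\int g\,dx$.

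Let $\kappa$ be nonconstant. By L\"uroth's theorem in its polynomial form, the field generated over $\R$ by the primitives of $f$, $g$ and $h$ equals $\R(N)$ for a polynomial $N$, and the three primitives are polynomials in $N$. This gives the representation in (I). We must check that $\hat h(N(x_0))\ne0$ at each real zero $x_0$ of $h$.

Let this zero have multiplicity $n-1$, write $V-V(x_0)=\pm u^n$, and let $R$ be the holomorphic germ $u\mapsto e^{2\pi i/n}u$. It preserves $V$ and $A$, and hence also $qF$ and $\kappa$. The relation $\kappa\circ R=\kappa$ shows that $R$ is an algebraic function of $x$. Thus $(F\circ R)/F=q/(q\circ R)$ is both algebraic and the exponential of an algebraic function. It must be constant, and its value at $x_0$ is $1$.

So $R$ preserves $F$, $g\,dx=dA/F$ and $h\,dx=dV/F^2$. It therefore preserves the three primitives and $N$. Hence $N'$ vanishes to order at least $n-1$ at $x_0$, and $\hat h(N(x_0))\ne0$.

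It remains to apply Theorem \ref{t3}. If $z_*$ is infinite or attained, it gives a Lagrangian. Otherwise $V$ increases to $z_*<\infty$ at one end of $\R$, which requires $\int f dx\to-\infty$ there. At that end $A$ converges, while $\varphi'(V)=g/(hF)$ is unbounded. So $\varphi$ is bounded near $z_*$ and has no smooth extension, and no regular Lagrangian exists. This proves Theorem \ref{t4}.

For $f=0$ the condition on $V$ always holds, and we can decide hyperregularity too. Suppose that (I) or (II) holds, and let $g_\ell x^\ell$ and $h_dx^d$ be the leading terms of $g$ and $h$. Then a smooth hyperregular Lagrangian exists if and only if
\begin{equation}
V\text{ is bounded above},\quad\text{or}\quad d>2\ell+1,\quad\text{or}\quad d=2\ell+1\text{ and }g_\ell^2<4(\ell+1)h_d.\label{hyp}
\end{equation}
The first alternative is covered by Theorem \ref{t3}(b). If $V$ is unbounded above, (\ref{forced}) shows that the only profile is
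\[
\varphi(z)=a\,z^{(\ell+1)/(d+1)}\bigl(1+O(z^{-1/(d+1)})\bigr),\qquad a\ne0 .
\]
For $d=2\ell+1$ one has $a^2=2g_\ell^2/((\ell+1)h_d)$. Secs.~4.2 and 4.3 then give (\ref{hyp}).

\section{Examples}
\subsection{The eight-symmetry family}
Consider Eq. (\ref{mee}) with $k_1\ne0$ and any $f$ for which $u$ ranges over $\R$. Here $A=k_1u^2/2$ and $V=\lambda A/k_1+A^2/9$.

\subsection*{Case (i): $\lambda\le0$}
A profile would give $A'=\Phi_z(x,V)V'$. But $A'/V'=k_1/(\lambda+k_1^2u^2/9)$ has a real pole. So there is no regular Lagrangian.

\subsection*{Case (ii): $\lambda>0$}
In this isochronous case the unique profile is
\[
\Phi=\frac{9\lambda}{2k_1}\Bigl(\sqrt{1+\frac{4k_1^2z}{9\lambda^2}}-1\Bigr),\qquad\beta=\infty .
\]
It is complete, so the singular curve of the Lagrangian (\ref{mee}) can be avoided. With $w=\dot u+k_1u^2/3$, an explicit choice is
\begin{equation}
L=\frac{3\sqrt Q}{9\lambda+(1+k_1^2)u^2},\qquad Q=w^2+\lambda u^2+(k_1w+3\lambda)^2>0.
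\end{equation}
It has $L_{\dot u\dot u}=3\lambda Q^{-3/2}>0$, a multiplier of the metric type studied in \cite{gs,dn}. Its energy is $-(k_1w+3\lambda)/\sqrt Q$. This is conserved, because $\dot w=-u(k_1w+3\lambda)/3$ and $\dot Q=-2k_1uQ/3$.

On the other hand $|\Phi|\sim3\sqrt z$, and $3>\sqrt8$. By Sec.~4.3 no Lagrangian is hyperregular. The restricted momentum range seen in \cite{tiw} is thus a property of the equation itself.

\subsection{$\ddot x+x\dot x+\lambda x+\mu x^3=0$}
Here $A=x^2/2$ and $V=\lambda A+\mu A^2$. Condition (\ref{comp}) holds exactly when $\lambda+\mu x^2$ has no real zero. So a smooth regular Lagrangian exists if and only if $\lambda\ne0$ and $\lambda\mu\ge0$.

For $\lambda>0$ and $\mu\ge0$ it can be taken analytic. By (\ref{hyp}) it can be taken hyperregular exactly when $\mu>1/8$.

For $\lambda<0$ and $\mu<0$ we have $z_*=0$, and $\varphi$ has a square root branch point at $b=\lambda^2/(4|\mu|)$, where it stays bounded. By Theorem \ref{t3}, this polynomial equation has a smooth hyperregular Lagrangian but no analytic regular one.

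\subsection{Constant coefficients}
Let $f,g,h$ be constants with $gh\ne0$. There is no equilibrium, and (I) holds with $N=x$. The potential is $V=he^{2fx}/(2f)$, or $V=hx$ when $f=0$. By Theorem \ref{t4}, a smooth regular Lagrangian exists if and only if $fh\ge0$.

For $fh<0$, Theorem \ref{t3}(b) gives such a Lagrangian over every bounded interval of $x$, although none exists over $\R$.

\section{Comparison with other methods}
The constructions in \cite{tiw,mus,cie,nuc,kud} give closed expressions for special families, in general on a part of the phase plane. Demina and Nechitailo \cite{dn} obtained necessary and sufficient conditions for a Li\'enard equation to have a Jacobi multiplier that is a power of a quadratic polynomial in the velocity. Their results allow time dependence and are local. Theorems \ref{t1} and \ref{t2} concern time independent Lagrangians of every form, so they also prove non-existence. In exchange, our Lagrangian is generally expressed through the solutions of the first order equation (\ref{aux}), and need not be elementary.

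The closest results on the dynamical side concern analytic equations near an equilibrium. There the local version of (\ref{comp}) characterizes nondegenerate centres \cite{che,chr} and integrable weak saddles \cite{gg}. The algebraic forms in (I) and (II) are the known reducible and Darboux mechanisms for centres \cite{cs}, and the differential relation in (II) is the Chiellini condition. These local results do not detect the obstructions in Secs.~6.2 and 6.3, and they do not cover smooth coefficients, for which $h$ may vanish to infinite order.

Local and global analytic first integrals of Li\'enard systems are studied in \cite{lv}, but a first integral need not be admissible. Global centres of polynomial equations (\ref{eq}) were classified by Christopher, Zhang and Zhang \cite{czz}. The inequalities in (\ref{hyp}) are those that govern monodromy at infinity for Li\'enard systems in that theory. Our classification includes equations with escaping orbits and with any number of equilibria.

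On the side of complex analysis, Earle and Epstein \cite{ee} proved that smooth or analytic slits have smooth or analytic driving functions. Sec.~3.3 gives a direct proof of the related statement needed here, which starts from the welding and includes the initial point and the parameter $x$. Gluing and uniformization were also used by Loray \cite{lor} to obtain local Li\'enard normal forms.

\section{Conclusion}
We have solved the global, time independent inverse problem for the mixed Liénard type equation (\ref{eq}) in the smooth and analytic classes. A regular Lagrangian exists exactly when there is a complete profile, and a Hamiltonian defined for all momenta exists exactly when there is a two-sided one. For analytic coefficients the criterion reduces to the continuation of one function of one variable. For polynomial coefficients it reduces to two algebraic families and a condition on the supremum of the potential. The examples show that smooth, analytic and hyperregular solvability are different problems. Lagrangians of finite smoothness are not covered, and it would be interesting to find the corresponding criterion for them.

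\end{document}
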